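\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dp}{\mathcal{D}'}
\newcommand{\DB}{\mathcal{D}^{\prime(\omega)}}
\newcommand{\DR}{\mathcal{D}^{\prime\{\omega\}}}
\newcommand{\DD}{\mathcal{D}^{\prime[\omega]}}
\newcommand{\EB}{\mathcal{E}^{\prime(\omega)}}
\newcommand{\EE}{\mathcal{E}^{\prime[\omega]}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{sing\,supp}_\omega}
\newcommand{\bv}{\operatorname{bv}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
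\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasianalytic ultradistributions of Beurling type]{Extension and global solvability for quasianalytic ultradistributions of Beurling type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the sheaf of quasianalytic ultradistributions of Beurling type and determine its extension and solvability properties. Unlike H\"ormander's sheaf of Roumieu type, it is never flabby. It is however supple, and a section extends across the boundary of its domain exactly when its order stays locally bounded. We prove that a partial differential operator $P(D)$ with constant coefficients is surjective on the sections over an open set if and only if the set is $P$-convex for singular supports. This condition holds for all convex sets, and it holds for all open sets precisely when $P$ is elliptic. The main tool is an elliptic operator of infinite order acting on boundary values of harmonic functions.
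\end{abstract}
\maketitle

\section{Introduction}

Two properties account for much of the use of hyperfunctions in analysis. Every hyperfunction on an open set extends to the whole space, that is, hyperfunctions form a flabby sheaf. Moreover, every non-zero operator $P(D)$ with constant coefficients is surjective on the hyperfunctions on every open set \cite{Harvey, Schapira}. Both properties fail for distributions and for non-quasianalytic ultradistributions of Beurling type. There, global solvability is governed by two convexity conditions, one for supports and one for singular supports \cite{Hormander62, Bjorck, FW}. H\"ormander \cite{Hormander85} found where flabbiness sets in for classes of Roumieu type. He proved a support theorem for quasianalytic functionals and used it to build a flabby sheaf, now called the sheaf of infrahyperfunctions, for each quasianalytic class.

The support theorem was carried over to classes of Beurling type by Heinrich and Meise \cite{HM}. Debrouwere and Vindas \cite{DV} derived it for both types from a representation of functionals as boundary values of harmonic functions. The sheaf theory for which this theorem is the first step seems to be missing in the Beurling case. A flabby sheaf of Beurling type was announced in \cite[Section 4]{VV}, with the details deferred, but the later construction in \cite{DVV} covers only the Roumieu case. That construction needs the functionals with support in a given compact set to form a Fr\'echet space, and so it does not apply to the Beurling case.

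The purpose of this article is to settle the Beurling case, including the solvability of equations with constant coefficients. The answer differs both from the one for hyperfunctions and from the one for distributions. There is a unique soft sheaf whose compactly supported sections are the functionals of Beurling type (Theorem \ref{thm-sheaf}). It is never flabby, so the announced sheaf does not exist. On the other hand, in the quasianalytic case the growth of the order is the only obstruction to extension (Theorem \ref{thm-extension}). It follows that supports can be decomposed along arbitrary closed sets, and this property characterizes quasianalyticity (Theorem \ref{thm-supple}). Our main result (Theorem \ref{thm-main}) states that $P(D)$ is surjective on the quasianalytic ultradistributions of Beurling type on an open set if and only if the set is $P$-convex for singular supports. No condition on supports has to be imposed. The criterion holds for all convex sets, while no non-elliptic operator is surjective on $\R^d\setminus\{0\}$ (Theorem \ref{thm-geometric}).

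Since there are no cut-off functions in a quasianalytic class, we localize by writing an ultradistribution as $J(D)^kg$ and cutting off the function $g$. Here $J(D)$ is a fixed elliptic operator of infinite order, which we handle by means of harmonic functions. Such operators are a classical device in structure theorems \cite{Komatsu, Braun}; see \cite{Takiguchi} for the quasianalytic case. Extensions are then obtained by moving singularities to the boundary, using the density of functionals with point support as in \cite{Hormander85, DVV}. The treatment of singular supports is modelled on that for distributions in \cite[Sections 7.3 and 10.7]{Hormander}. Our method also gives the corresponding statements for the Roumieu type. We include them for comparison, but they are essentially contained in, or follow easily from, H\"ormander's work.

We work with classes defined by weight functions \cite{BMT} and assume only that $\omega(t)=o(t)$. This covers the weight sequences considered in \cite{BMM}, for instance Denjoy's sequence $(p\log(p+e))^p$. General weight matrices are not treated here.

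We close with some notation. We write $\Theta\Subset\Omega$ if $\Theta$ is open and relatively compact in $\Omega$. We set $D=-i\partial$ and $\widehat u(\xi)=\langle u,e^{-ix\cdot\xi}\rangle$. Points of $\R^{d+1}$ are written $(x,y)$ with $x\in\R^d$. The letter $C$ stands for positive constants that may change from line to line.

\section{Ultradifferentiable classes and hyperfunctions}

\subsection{Braun-Meise-Taylor classes}
In this article a \emph{weight function} is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$, satisfies
$$
\omega(2t)=O(\omega(t)),\qquad \omega(t)=o(t),\qquad \log t=o(\omega(t)),\qquad t\to\infty,
$$
and is such that $\phi(s)=\omega(e^s)$ is convex. It is \emph{quasianalytic} if $\int_1^\infty\omega(t)t^{-2}\dd t=\infty$. We put $\omega(\zeta)=\omega(|\zeta|)$ for $\zeta\in\C^d$, and
$$
\phi^*(t)=\sup_{s\geq0}\{ts-\phi(s)\},\qquad M^h_p=\exp\Big(\frac1h\phi^*(hp)\Big),\qquad h>0,\ p\in\N .
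$$
The numbers $M^h_p$ increase with $h$ and with $p$. We shall use the following standard consequences of the definitions \cite{BMT, RS}. There is $L\geq1$ such that
\begin{equation}\label{M1}
M^h_pM^h_q\leq M^h_{p+q}\leq M^{2h}_pM^{2h}_q,\qquad 2^pM^h_p\leq C_hM^{Lh}_p .
\end{equation}
Furthermore,
\begin{equation}\label{M2}
\frac1{M^h_p}=\inf_{t\geq1}\frac{e^{\omega(t)/h}}{t^p},\qquad \frac{e^{\omega(t)/h}}{t}\leq\sup_{p\in\N}\frac{t^p}{M^h_p}\leq e^{\omega(t)/h},\quad t\geq1 .
\end{equation}
Finally, $\rho^h_p=(M^h_p)^{1/p}$ increases with $p$, and $\rho^h_p/p\to\infty$.

For $U\subseteq\R^d$ open we set
$$
\|\varphi\|_{h,U}=\sup_{\alpha\in\N^d}\sup_{x\in U}\frac{|\partial^\alpha\varphi(x)|}{M^h_{|\alpha|}} .
$$
The space $\E^{(\omega)}(\Omega)$ of Beurling type (the space $\E^{\{\omega\}}(\Omega)$ of Roumieu type) consists of all $\varphi\in C^\infty(\Omega)$ such that, for each $U\Subset\Omega$, this norm is finite for all $h>0$ (for some $h>0$). These spaces carry their usual topologies, and $\E^{(\omega)}(\Omega)$ is a Fr\'echet space. The symbol $[\omega]$ stands for either type. The space $\A(\Omega)$ of real analytic functions is continuously included in $\E^{[\omega]}(\Omega)$, and the entire functions are dense in both \cite{HM}.

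By the Denjoy-Carleman theorem, if $\omega$ is quasianalytic and $\Omega$ is connected, a function in $\E^{[\omega]}(\Omega)$ whose derivatives all vanish at one point is zero. If $\omega$ is not quasianalytic, $\E^{(\omega)}(\R^d)$ contains cut-off functions.

By density, the dual $\EE(\R^d)$ of $\E^{[\omega]}(\R^d)$ is a space of analytic functionals. For $K$ compact, $\EE(K)$ consists of those elements that extend continuously to $\E^{[\omega]}(U)$ for every open $U\supset K$. Note that an analytic functional $f$ with $|\langle f,\varphi\rangle|\leq C\|\varphi\|_{h,U}$ for all entire $\varphi$, where $U\Subset\R^d$, belongs to $\EB(\overline U)$ and satisfies $|\widehat f(\xi)|\leq Ce^{\omega(\xi)/h}$ on $\R^d$.

\subsection{Hyperfunctions via harmonic functions}\label{sect-hyper}
We recall some facts from \cite[Chapter 9]{Hormander} and \cite{Komatsu91, Schapira}. The hyperfunctions form a flabby sheaf that contains the sheaf $\Dp$ of distributions. Its sections with support in a compact set $K$ form the space $\A'(K)$ of analytic functionals carried by $K$.

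Let $V\subseteq\R^{d+1}$ be open. A harmonic function $F$ on $V\cap\{y>0\}$ has a boundary value $\bv F$, which is a hyperfunction on $\Omega=V\cap\R^d$. The map $\bv$ is linear and compatible with restrictions, and locally every hyperfunction is a boundary value. One has $\bv F=0$ if and only if $F$ extends across $\Omega$ to a harmonic function that is odd in $y$. We normalize $\bv$ so that $\bv F=F(\,\cdot\,,0)$ if $F$ is continuous up to $\Omega$.

For a measurable function $m$ on $\R^d$ that is $O(e^{\varepsilon|\xi|})$ for all $\varepsilon>0$, or that belongs to $L^2$, we put
$$
\Pi[m](x,y)=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot\xi-y|\xi|}m(\xi)\dd\xi,\quad y>0,\qquad m^\vee=\bv\Pi[m].
$$
If $u\in\A'(\R^d)$ or $u\in L^2(\R^d)$, then $\Pi[\widehat u]$ is the Poisson integral of $u$ and $(\widehat u)^\vee=u$.

Let $Q$ be an entire function that is $O(e^{\varepsilon|\zeta|})$ for all $\varepsilon>0$. Then $Q(D)$ acts on real analytic functions through its power series. The rule $Q(D)\bv F=\bv(Q(D_x)F)$ extends it to a sheaf endomorphism of the hyperfunctions, and $Q(D)m^\vee=(Qm)^\vee$.

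\subsection{Sheaves of ultradistributions}
We define $\DD(\Omega)$ as the space of all hyperfunctions on $\Omega$ that coincide near each point with some element of $\EE(\R^d)$. Then $\DD$ is a sheaf, and $\Dp\subseteq\DR\subseteq\DB$. We say that $u\in\DB(\Omega)$ has \emph{bounded order} if there is a single $h>0$ such that $u$ coincides near each point of $\Omega$ with some $f\in\A'(\R^d)$ satisfying $\widehat f(\xi)=O(e^{\omega(\xi)/h})$ on $\R^d$.

\section{Ultradistributions via an elliptic operator of infinite order}

It is not clear from the definition that a compactly supported section of $\DD$ is a functional of class $[\omega]$, nor that sections can be cut off. In this section we prove that both are true.

\begin{theorem}\label{thm-sheaf}
Let $\omega$ be a weight function. The sheaf $\DD$ is soft, and its sections with support in a compact set $K$ are exactly the elements of $\EE(K)$. Up to isomorphism, it is the only soft sheaf on $\R^d$ whose space of compactly supported sections is isomorphic to $\EE(\R^d)$ with preservation of supports.
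\end{theorem}

In particular, $\DD$ is the usual sheaf of ultradistributions if $\omega$ is not quasianalytic. We prove the theorem after several auxiliary results, which also provide the tools for the later sections.

\begin{lemma}\label{lem-J}
There are an entire function $J$ on $\C^d$ and $c,\delta\in(0,1)$ such that $J\geq1$ on $\R^d$ and
$$
|J(\zeta)|\leq Ce^{C\omega(\zeta)},\quad\zeta\in\C^d,\qquad |J(\zeta)|\geq ce^{c\omega(\zeta)},\quad|\operatorname{Im}\zeta|\leq\delta|\operatorname{Re}\zeta| .
$$
\end{lemma}
\begin{proof}
Choose $q\in\Z_+$ with $\omega(\lambda t)\leq C\lambda^q(\omega(t)+1)$ for $\lambda\geq1$ and $t\geq0$. Let $1\leq\lambda_1\leq\lambda_2\leq\cdots$ be the sequence with counting function $n(t)=\lfloor\phi'(\log t)\rfloor$, $t\geq1$, where $\phi'$ is the right derivative. Then $n(t)\leq\omega(et)$, and $N(t)=\sum_p\log^+(t/\lambda_p)=\int_0^tn(s)s^{-1}\dd s$ lies between $\omega(t)-\log^+t$ and $\omega(t)$. Set
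$$
J(\zeta)=\prod_{p=1}^\infty\Big(1+\frac{(\zeta_1^2+\cdots+\zeta_d^2)^q}{\lambda_p^{2q}}\Big).
$$
With $t=|\zeta|$ we have
$$
\log|J(\zeta)|\leq2qN(t)+n(t)\log2+2qt^{2q}\int_t^\infty\frac{n(s)}{s^{2q+1}}\dd s\leq C(\omega(t)+1).
$$
If $\delta$ is small and $|\operatorname{Im}\zeta|\leq\delta|\operatorname{Re}\zeta|$, then $\operatorname{Re}(\zeta_1^2+\cdots+\zeta_d^2)^q\geq(t/2)^{2q}$. Hence $\log|J(\zeta)|\geq2qN(t/2)$, which gives the lower bound.
\end{proof}

We fix $J$ and abbreviate $J(D)^k$ to $J^k$ when it is applied to a hyperfunction. Write $J(\zeta)^k=\sum_\alpha a_{k,\alpha}\zeta^\alpha$. Cauchy's inequalities and \eqref{M2} give $|a_{k,\alpha}|\leq C/M^{h_0}_{|\alpha|}$ for some $h_0=h_0(k)$. Thus, by \eqref{M1}, there is $h=h(k)>0$ such that
\begin{equation}\label{coeff}
\sum_{\alpha}(1+|\alpha|)\,|a_{k,\alpha}|\,M^h_{|\alpha|}<\infty .
\end{equation}
Together with \eqref{M1}, this shows that the series $J^k$ acts continuously on $\E^{(\omega)}(U)$ for each open set $U$.

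For $k\in\Z_+$, $y\geq0$, and $u\in\A'(\R^d)$ we define
$$
E_{k,y}(x)=\frac1{(2\pi)^d}\int_{\R^d}\frac{e^{ix\cdot\xi-y|\xi|}}{J(\xi)^k}\dd\xi,\qquad J^{-k}u=(\widehat u/J^k)^\vee .
$$
Then $J^kJ^{-k}u=J^{-k}J^ku=u$.

\begin{lemma}\label{lem-kernel}
Let $k\in\Z_+$.
\begin{itemize}
\item[$(i)$] The functions $E_{k,y}$, $y\geq0$, are uniformly bounded on $\R^d$. For $x\in\R^d\setminus\{0\}$ they extend holomorphically to the complex ball $|z-x|<\delta|x|/4$. There they depend continuously on $y$ and are bounded by $C|x|^{-d}$, with $C$ independent of $x$ and $y$.
\item[$(ii)$] If $u\in\A'(K)$, then $J^{-k}u$ is real analytic outside $K$. Moreover, $|\Pi[\widehat u/J^k](x,y)|\leq C|x|^{-d}$ for all large $|x|$ and all $y>0$.
\item[$(iii)$] A hyperfunction $v$ with $J^kv=0$ is real analytic.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The uniform bound holds because $J^{-k}\in L^1$. In the cone of Lemma \ref{lem-J}, the function $|\xi|$ continues to $(\zeta_1^2+\cdots+\zeta_d^2)^{1/2}$, which has positive real part, and $J^{-k}$ decreases faster than any power. For real $z$ in the given ball, Cauchy's theorem therefore allows us to move the integration to $\zeta=\xi+i\delta|\xi|x/|x|$. On this contour $|e^{iz\cdot\zeta}|\leq e^{-\delta|x||\xi|/2}$ for all complex $z$ in the ball. The assertions follow.

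$(ii)$ We have $\Pi[\widehat u/J^k](x,y)=\langle u,E_{k,y}(x-\cdot\,)\rangle$. By $(i)$, this function is continuous up to $y=0$ for $x\notin K$, has real analytic boundary values there, and satisfies the stated bound.

$(iii)$ Choose $v_0\in\A'(\R^d)$ equal to $v$ near a given point. Then $J^kv_0$ vanishes near this point, and $v_0=J^{-k}J^kv_0$ is real analytic there by $(ii)$.
\end{proof}

For $k\in\Z_+$ let $\F_k$ be the sheaf of hyperfunctions that are locally of the form $J^kg$ with $g\in L^2_{\loc}$.

\begin{proposition}\label{prop-structure}
Let $k,l\in\Z_+$ and let $\Omega\subseteq\R^d$ be open.
\begin{itemize}
\item[$(i)$] A functional $u\in\A'(\R^d)$ belongs to $\F_k(\R^d)$ if and only if $\widehat u/J^k\in L^2(\R^d)$.
\item[$(ii)$] We have $\Dp\subseteq\F_1$ and $J^l\F_k\subseteq\F_{k+l}$. For every polynomial $P$, including $P=1$, we have $P(D)\F_k\subseteq\F_{k+1}$.
\item[$(iii)$] $\F_k(\Omega)=J^kL^2_{\loc}(\Omega)+\A(\Omega)$.
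\item[$(iv)$] If $u\in\F_k(\Omega)$ and $K\subset\Omega$ is compact, there is $u_0\in\F_k(\R^d)$ with compact support in $\Omega$ that equals $u$ near $K$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The condition is sufficient because $u=J^kJ^{-k}u$. Conversely, let $u\in\F_k(\R^d)$ have compact support, and set $G=J^{-k}u$ and $F=\Pi[\widehat u/J^k]$. By Lemma \ref{lem-kernel}$(iii)$, $G$ differs locally from an $L^2$ function by a real analytic function, so $G\in L^2_{\loc}(\R^d)$. Choose balls $B'\Subset B$ such that the bound of Lemma \ref{lem-kernel}$(ii)$ holds outside $B'$. The difference between $F$ and the Poisson integral of $1_BG$ has boundary value zero on $B$, so it is bounded on $B'\times(0,1)$. Hence $F(\,\cdot\,,y)$, $0<y<1$, is bounded in $L^2(\R^d)$. Plancherel's theorem and monotone convergence give $\widehat u/J^k\in L^2$.

$(ii)$ The assertions are local, so it suffices to consider compactly supported distributions and sections $J^kg$ with $g\in L^2$ compactly supported. For these we apply $(i)$, noting that $J$ grows faster than any power on $\R^d$.

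$(iii)$ The inclusion $\supseteq$ follows from $(ii)$. Conversely, let $u=J^kg_i$ on the sets $U_i$ of an open covering of $\Omega$. The differences $g_i-g_j$ are real analytic by Lemma \ref{lem-kernel}$(iii)$. Since $H^1(\Omega,\A)=0$ \cite{Grauert, Schapira}, there are $b_i\in\A(U_i)$ such that the functions $g_i-b_i$ patch to some $g\in L^2_{\loc}(\Omega)$. Then $u-J^kg=J^kb_i$ on $U_i$, which is real analytic.

$(iv)$ Write $u=J^kg+a$ as in $(iii)$ and take $u_0=J^k(\chi g)+\chi a$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $K$.
\end{proof}

The next result is a form of the support theorem of \cite{HM} in which the order does not depend on the neighborhood.

\begin{proposition}\label{prop-support}
Let $k\in\Z_+$ and let $h$ satisfy \eqref{coeff}. If $u\in\F_k(\R^d)$ has compact support and $U\Subset\R^d$ contains $\supp u$, then
$$
|\langle u,\varphi\rangle|\leq C\|\varphi\|_{h,U},\qquad\varphi\in\A(\R^d).
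$$
\end{proposition}
\begin{proof}
The function $g=J^{-k}u$ belongs to $L^2$. Outside $\supp u$ it is real analytic and satisfies $J^kg=0$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\supp u$. By \eqref{coeff}, the functional $J^k(\chi g)$ satisfies the required estimate. It remains to estimate $r=J^k(\chi g)-u$, which is supported in $S=\supp\nabla\chi$.

If $D^\alpha=D_{i_1}\cdots D_{i_p}$ and $\eta$ is smooth, then
$$
D^\alpha(\eta g)-\eta D^\alpha g=\sum_{l=1}^pD_{i_1}\cdots D_{i_{l-1}}\big((D_{i_l}\eta)\,D_{i_{l+1}}\cdots D_{i_p}g\big).
$$
Suppose that $\supp\nabla\eta$ is a compact subset of $U\setminus\supp u$. Multiply the right-hand side by $a_{k,\alpha}$ and sum over $\alpha$. Since $|D^\gamma g|\leq CM^h_{|\gamma|}$ on $\supp\nabla\eta$, it follows from \eqref{M1} and \eqref{coeff} that the series converges to a functional $R_\eta$ that is supported in $\supp\nabla\eta$ and satisfies $|\langle R_\eta,\varphi\rangle|\leq C\|\varphi\|_{h,U}$.

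Take $\psi\in C_c^\infty(U\setminus\supp u)$ equal to $1$ near $S$. Since $\chi\psi J^kg=0$, we have $J^k(\chi\psi g)=R_{\chi\psi}$. Near $S$ the left-hand side equals $r$. The right-hand side equals $R_\chi$ there, because $\nabla(\chi\psi-\chi)$ vanishes near $S$. Both $r$ and $R_\chi$ are supported in $S$, so $r=R_\chi$.
\end{proof}

Propositions \ref{prop-structure} and \ref{prop-support} show that a hyperfunction belongs to $\DB(\Omega)$ if and only if it lies locally in some $\F_k$. It has bounded order if and only if it lies in $\F_k(\Omega)$ for one $k$.

The Roumieu case reduces to sections of bounded order for a smaller weight. This is a familiar device; compare \cite[Lemma 1.7]{BMT} and \cite[Section 4]{DVCousin}.

\begin{lemma}\label{lem-Roumieu}
If $\sigma=o(\omega)$ is a weight function, then $\mathcal{D}^{\prime(\sigma)}\subseteq\DR$. Conversely, each $u\in\DR(\Omega)$ is a section of bounded order of $\mathcal{D}^{\prime(\sigma)}$ for some weight function $\sigma=o(\omega)$. If $\omega$ is quasianalytic, $\sigma$ can be chosen quasianalytic.
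\end{lemma}
\begin{proof}
The first assertion follows from the continuous inclusion $\E^{\{\omega\}}\subseteq\E^{(\sigma)}$. For the converse, represent $u$ locally by countably many $f_i\in\E^{\prime\{\omega\}}(\R^d)$. By \eqref{M2}, the functions $\sup_{|\xi|\leq t}\log^+|\widehat f_i(\xi)|$ are $o(\omega(t))$. Add to them the function $(\omega(t)\log t)^{1/2}$ and, if $\omega$ is quasianalytic, the function $\omega(t)/(1+\int_1^t\omega(s)s^{-2}\dd s)$. Call the resulting sequence $g_1,g_2,\ldots$. It suffices to find an increasing function $\sigma=o(\omega)$ that vanishes on $[0,1]$, is convex in $\log t$, satisfies $\sigma(2t)=O(\sigma(t))$, and eventually dominates each $g_i$.

Choose $s_n\nearrow\infty$ such that $g_i(e^s)\leq\phi(s)/(n+1)$ for $s\geq s_n$ and $i\leq n$. Let $\psi_n$ equal $\phi/n$ on $[0,s_n]$ and continue it along its right tangent. Put $\psi=\sup_n\psi_n$ and $\sigma(t)=\psi(\log^+t)$. Then $\psi$ is convex. It is $o(\phi)$ because $\psi_n\leq\phi/n$ and $\psi_n(s)=O(s)$. On $[s_n,s_{n+1}]$ we have $\psi(s)\geq\phi(s)/(n+1)\geq g_i(e^s)$ for $i\leq n$. Finally, choose $A$ with $\phi(s+1)\leq A(\phi(s)+1)$. Using $\phi'(s_n)\leq\phi(s_n+1)$, we get $\psi_n(s+1)\leq(A+1)(\psi_n(s)+1)$ for all $n$ and $s\geq0$. The same inequality then holds for $\psi$.
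\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sheaf}]
A section of $\DB$ has bounded order near any compact set. Hence Proposition \ref{prop-structure}$(iv)$ shows that every germ on a compact set extends to $\R^d$, which on $\R^d$ implies softness. Proposition \ref{prop-support} identifies the sections with support in $K$. The Roumieu case follows by Lemma \ref{lem-Roumieu}. Uniqueness holds because a support preserving isomorphism between the compactly supported sections of two soft sheaves extends to an isomorphism of sheaves; see \cite[Section 3]{DVV}.
\end{proof}

\section{Extension and decomposition of ultradistributions}

Following \cite{BS}, a sheaf is called \emph{supple} if, for every open set $X$ and all closed subsets $Z_1,Z_2$ of $X$, each section over $X$ with support in $Z_1\cup Z_2$ is a sum of sections with supports in $Z_1$ and $Z_2$. This section is devoted to the following two theorems.

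\begin{theorem}\label{thm-extension}
Let $\omega$ be a quasianalytic weight function and let $\Omega\subseteq X\subseteq\R^d$ be open.
\begin{itemize}
\item[$(i)$] Every element of $\F_k(\Omega)$ extends to an element of $\F_{k+1}(\R^d)$.
\item[$(ii)$] A section $u\in\DB(\Omega)$ extends to a section in $\DB(X)$ if and only if it has bounded order on $\Omega\cap\Theta$ for each $\Theta\Subset X$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-supple}
Let $\omega$ be a weight function.
\begin{itemize}
\item[$(i)$] $\DD$ is supple if and only if $\omega$ is quasianalytic.
\item[$(ii)$] $\DR$ is flabby if and only if $\omega$ is quasianalytic.
\item[$(iii)$] $\DB$ is never flabby. In fact, there is no flabby sheaf whose space of compactly supported sections is isomorphic to $\EB(\R^d)$ with preservation of supports.
\end{itemize}
\end{theorem}

Quasianalyticity enters through the next proposition, in which the growth of $g$ near $\partial\Omega$ is arbitrary.

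\begin{proposition}\label{prop-push}
Let $\omega$ be quasianalytic and let $\Omega\subseteq\R^d$ be open. Every $g\in L^2_{\loc}(\Omega)$ extends to an element of $\F_1(\R^d)$.
\end{proposition}
\begin{proof}
We may assume that $\Omega\neq\R^d$. Decompose $\Omega$ into a locally finite family of closed Whitney cubes $Q_j$, $j\in\Z_+$, with $\operatorname{diam}Q_j\leq r_j=\operatorname{dist}(Q_j,\partial\Omega)$. The part of $g$ on the cubes with $r_j>1$ belongs to $L^2_{\loc}(\R^d)$, so we need only consider the cubes with $r_j\leq1$. Choose $x_j\in\partial\Omega$ at distance $r_j$ from $Q_j$ and set $B_j=B(x_j,3r_j)\supset Q_j$. A compact set $K\subset\Omega$ meets only finitely many $\overline B_j$. Indeed, if it meets $\overline B_j$, then $3r_j\geq\operatorname{dist}(K,\partial\Omega)$ and $\operatorname{dist}(Q_j,K)\leq6$.

Put $h=2/c$, with $c$ as in Lemma \ref{lem-J}. Let $H_j$ be the Hilbert space of all $\varphi\in C^\infty(B_j)$ with
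$$
\|\varphi\|_{H_j}^2=\sum_\alpha\big(2^{|\alpha|}M^h_{|\alpha|}\big)^{-2}\|\partial^\alpha\varphi\|^2_{L^2(B_j)}<\infty .
$$
By Sobolev's inequality and \eqref{M1}, $H_j$ is continuously included in $\E^{\{\omega\}}(B_j)$. An element of $H_j$ annihilated by all derivatives of $\delta_{x_j}$ is therefore zero, so these derivatives span a dense subspace of $H_j'$. Choose a distribution $v_j$ supported at $x_j$ such that $f_j=1_{Q_j}g-v_j$ has norm at most $2^{-j}$ in $H_j'$.

Two estimates hold uniformly in $j$. By \eqref{M2}, $\|e^{-ix\cdot\xi}\|_{H_j}\leq Ce^{\omega(\xi)/h}$. By Cauchy's inequalities, for each $\varepsilon>0$ the norm $\|\varphi\|_{H_j}$ of an entire function is at most $C_\varepsilon$ times the supremum of $|\varphi|$ over the complex $\varepsilon$-neighborhood of $B_j$. Hence, if $I$ is a set of indices for which $\bigcup_{j\in I}B_j$ is bounded, the series $f_I=\sum_{j\in I}f_j$ converges to an analytic functional supported in the closure of this union, and $|\widehat f_I|\leq Ce^{c\omega/2}$. By Proposition \ref{prop-structure}$(i)$, $f_I\in\F_1(\R^d)$. Applying the statement on supports to $I$ with finitely many indices removed, we find that $f_I=\sum_{j\in I}1_{Q_j}g$ on $\Omega$.

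Now let $I(n)=\{j\,:\,x_j\in n+[0,1)^d\}$, $n\in\Z^d$. The sum $\sum_nf_{I(n)}$ is locally finite in $\R^d$ and gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-extension}]
$(i)$ Write $u=J^kg+a$ as in Proposition \ref{prop-structure}$(iii)$ and extend $g$ and $a$ by Proposition \ref{prop-push}.

$(ii)$ The condition is necessary since every section in $\DB(X)$ has bounded order on each $\Theta\Subset X$. Conversely, let $\emptyset=\Theta_0\subset\Theta_1\Subset\Theta_2\Subset\cdots$ exhaust $X$. We construct $w_j\in\DB(\R^d)$ of bounded order such that $w_j=0$ on $\Theta_{j-1}$ and $w_1+\cdots+w_j=u$ on $\Omega\cap\Theta_j$. Suppose that $w_1,\ldots,w_{j-1}$ have been found. The section that equals $u-w_1-\cdots-w_{j-1}$ on $\Omega\cap\Theta_j$ and $0$ on $\Theta_{j-1}$ is well-defined on the union of these sets and has bounded order. We let $w_j$ be an extension of it given by $(i)$. The sum $\sum_jw_j$ is locally finite in $X$ and extends $u$.
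\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-supple}]
Suppose first that $\omega$ is quasianalytic. By Lemma \ref{lem-Roumieu} and Theorem \ref{thm-extension}$(i)$, $\DR$ is flabby. Let $u\in\DD(X)$ be supported in $Z_1\cup Z_2$. Let $v$ be the section over $X\setminus(Z_1\cap Z_2)$ that equals $u$ outside $Z_2$ and $0$ outside $Z_1$. It has an extension $u_1\in\DD(X)$, by flabbiness in the Roumieu case and by Theorem \ref{thm-extension}$(ii)$ in the Beurling case. Then $\supp u_1\subseteq Z_1$ and $\supp(u-u_1)\subseteq Z_2$. Hence $\DD$ is supple.

Next, suppose that $\omega$ is not quasianalytic, and put $a_n=(1/n,0,\ldots,0)$. Choose $\varphi_n\in\E^{(\omega)}(\R^d)$ with $\varphi_n(a_n)=1$ and with compact support containing neither $0$ nor any other $a_j$. Set $c_n=n\|\varphi_n\|_{1/n,\R^d}$, and choose points $b_n\notin\{0,a_1,a_2,\ldots\}$ with $c_n|a_n-b_n|\leq2^{-n}$. The distribution $u=\sum_nc_n(\delta_{a_n}-\delta_{b_n})$ is supported in the union of $Z_1=\{0,a_1,a_2,\ldots\}$ and $Z_2=\{0,b_1,b_2,\ldots\}$. If $u=u_1+u_2$ with $u_j\in\EB(Z_j)$, then $u_1=c_n\delta_{a_n}$ near $a_n$. Thus $c_n=\langle u_1,\varphi_n\rangle\leq C\|\varphi_n\|_{h,\R^d}$ for some $h>0$ and all $n$, which is false for large $n$. So $\DD$ is not supple. Since flabby sheaves are supple, this completes the proof of $(i)$ and $(ii)$.

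Finally, let $\omega$ be arbitrary. By Proposition \ref{prop-structure}$(i)$, $J^n\delta_{a_n}\notin\F_k(\R^d)$ if $n\geq k$. Therefore $\sum_nJ^n\delta_{a_n}\in\DB(\R^d\setminus\{0\})$ has unbounded order near $0$ and does not extend. Flabby sheaves are soft, so the last assertion follows from the uniqueness in Theorem \ref{thm-sheaf}.
\end{proof}

\subsection{Application: Singularities of harmonic functions}
Suppose that $\omega$ is equivalent to a concave weight function. Let $K\subset\R^d$ be compact and let $V\subseteq\R^{d+1}$ be an open neighborhood of $K$ that is symmetric in $y$. Put $\omega^\star(s)=\sup_{t\geq0}\{\omega(t)-ts\}$. Let $\mathcal{H}^{[\omega]}_-(V\setminus K)$ be the space of harmonic functions on $V\setminus K$ that are odd in $y$ and are $O(e^{\omega^\star(h|y|)/h})$ near $K$ for some $h>0$ (for all $h>0$). It is shown in \cite[Section 4]{DV} that $\bv$ maps this space onto $\EE(K)$, and that its kernel consists of the odd harmonic functions on $V$.

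\begin{corollary}
Let $\omega$ be quasianalytic and equivalent to a concave weight function. For all compact sets $K_1,K_2\subset V\cap\R^d$,
$$
\mathcal{H}^{[\omega]}_-(V\setminus(K_1\cup K_2))=\mathcal{H}^{[\omega]}_-(V\setminus K_1)+\mathcal{H}^{[\omega]}_-(V\setminus K_2).
$$
\end{corollary}
\begin{proof}
Decompose the boundary value by Theorem \ref{thm-supple}$(i)$ and represent the two terms by harmonic functions. The remainder is harmonic on $V$.
\end{proof}

\section{Global solvability of partial differential equations}

Throughout this section $P$ is a non-zero polynomial of degree $m$, and $P^t=P(-D)$. For $v\in\Dp(\Omega)$ we denote by $\sing v$ the complement in $\Omega$ of the largest open set on which $v$ belongs to $\E^{(\omega)}$. We call $\Omega$ \emph{$P$-convex for $(\omega)$-singular supports} if for each compact set $K\subset\Omega$ there is a compact set $K'\subset\Omega$ such that, for all $v\in\Dp(\Omega)$,
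\begin{equation}\label{convex}
\sing v\text{ compact and }\sing P^tv\subseteq K\quad\Longrightarrow\quad\sing v\subseteq K'.
\end{equation}
This condition involves only ordinary distributions. It is the singular support of $v$, and not its support, that is required to be compact, since cutting off would create new singularities. We can now state the main result of the article.

\begin{theorem}\label{thm-main}
Let $\omega$ be a quasianalytic weight function and let $\Omega\subseteq\R^d$ be open.
\begin{itemize}
\item[$(i)$] The operator $P(D):\DB(\Omega)\to\DB(\Omega)$ is surjective if and only if $\Omega$ is $P$-convex for $(\omega)$-singular supports.
\item[$(ii)$] Its range always contains the sections of bounded order, and the operator $P(D):\DR(\Omega)\to\DR(\Omega)$ is always surjective.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-geometric}
Let $\omega$ be a quasianalytic weight function.
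\begin{itemize}
\item[$(i)$] If $\Omega$ is open and convex, then $P(D)$ is surjective on $\DB(\Omega)$.
\item[$(ii)$] If $P$ is elliptic, then $P(D)$ is surjective on $\DB(\Omega)$ for every open set $\Omega$. Otherwise, $P(D)$ is not surjective on $\DB(\R^d\setminus\{0\})$.
\end{itemize}
\end{theorem}

\subsection{Existence of solutions}
We begin with data of bounded order, for which the shape of $\Omega$ plays no role.

\begin{proposition}\label{prop-bounded}
Let $\omega$ be quasianalytic. Then $\F_k(\Omega)\subseteq P(D)\F_{k+2}(\Omega)$ for every open set $\Omega$ and every $k\in\Z_+$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm-extension}$(i)$ and Proposition \ref{prop-structure}$(iii)$, each $f\in\F_k(\Omega)$ is the restriction of $J^{k+1}g+a$ for some $g\in L^2_{\loc}(\R^d)$ and $a\in\A(\R^d)$. Since $P(D)$ is surjective on $\Dp(\R^d)$ \cite[Section 10.7]{Hormander}, there are $v,w\in\Dp(\R^d)$ with $P(D)v=g$ and $P(D)w=a$. Take $u=J^{k+1}v+w$.
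\end{proof}

The convexity condition serves to move the part of high order of the data towards the boundary, without changing the solution on a given compact set.

\begin{lemma}\label{lem-step}
Let $K$ and $K'$ satisfy \eqref{convex}, let $K''\subset\Omega$ be compact, and let $g\in\EB(\R^d)$ have support in $\Omega\setminus K'$. There are $u,r\in\EB(\R^d)$ with $\supp u\subset\Omega\setminus K$ and $\supp r\subset\Omega\setminus K''$ such that $g-P(D)u-r$ is a distribution.
\end{lemma}
\begin{proof}
Consider the Fr\'echet space
$$
Y=\{v\in C(\Omega)\,:\,P^tv\in C(\Omega),\ v\in\E^{(\omega)}(\Omega\setminus K''),\ P^tv\in\E^{(\omega)}(\Omega\setminus K)\}
$$
with its natural topology. By \eqref{convex}, restriction maps $Y$ into $\E^{(\omega)}(\Omega\setminus K')$. This map is continuous by the closed graph theorem. By Proposition \ref{prop-support}, $g$ is continuous on the latter space. Hence there are $h>0$, a compact set $A\subset\Omega$, and sets $U_1\Subset\Omega\setminus K''$ and $U_2\Subset\Omega\setminus K$ such that
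$$
|\langle g,\varphi\rangle|\leq C\Big(\sup_A|\varphi|+\sup_A|P^t\varphi|+\|\varphi\|_{h,U_1}+\|P^t\varphi\|_{h,U_2}\Big)
$$
for all entire $\varphi$. The Hahn-Banach theorem gives $g=\mu+P(D)\nu+r+P(D)u$, where $\mu$ and $\nu$ are measures on $A$, $r\in\EB(\overline U_1)$, and $u\in\EB(\overline U_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}$(ii)$ and of the sufficiency in $(i)$]
Part $(ii)$ follows from Proposition \ref{prop-bounded} and Lemma \ref{lem-Roumieu}.

Suppose that $\Omega$ is $P$-convex for $(\omega)$-singular supports, and let $f\in\DB(\Omega)$. Choose an exhaustion $(K_n)_{n\geq1}$ of $\Omega$ by compact sets such that $K_n\subset\operatorname{int}K_{n+1}$ and \eqref{convex} holds with $K=K_n$ and $K'=K_{n+1}$. We construct $u_0,u_1,\ldots\in\DB(\Omega)$ such that, for $n\geq1$, $u_n$ vanishes near $K_n$ and
$$
f_n=f-P(D)(u_0+\cdots+u_{n-1})\quad\text{lies in }\F_1\text{ near }K_{n+1}.
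$$
By Propositions \ref{prop-structure}$(iv)$ and \ref{prop-bounded}, there is $u_0$ such that $f_1=0$ near $K_2$.

Suppose that $u_0,\ldots,u_{n-1}$ have been found. We apply Proposition \ref{prop-structure}$(iv)$ twice. First choose $f_n'\in\F_1(\R^d)$ equal to $f_n$ near $K_{n+1}$. Then choose $g\in\EB(\R^d)$ with support in $\Omega$ and equal to $f_n-f_n'$ near $K_{n+2}$. Since $g$ vanishes near $K_{n+1}$, Lemma \ref{lem-step} applies with $K=K_n$ and $K''=K_{n+2}$. It yields $u_n$, vanishing near $K_n$, such that $g-P(D)u_n$ is a distribution near $K_{n+2}$. Then $f_{n+1}=f_n'+g-P(D)u_n$ lies in $\F_1$ near $K_{n+2}$, as required.

The sum $u=\sum_nu_n$ is locally finite, and $f-P(D)u=f_n$ on $\operatorname{int}K_n$. Thus $f-P(D)u\in\F_1(\Omega)$, and Proposition \ref{prop-bounded} shows that $f$ is in the range of $P(D)$.
\end{proof}

\subsection{Necessity of the convexity condition}
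We shall use Ehrenpreis' cut-off sequences \cite[Theorem 1.4.2]{Hormander}. Given a compact subset $A$ of an open set $U$, there are $\chi_N\in C_c^\infty(U)$, $N\in\Z_+$, that are supported in a fixed compact subset of $U$, equal $1$ on a fixed neighborhood of $A$, and satisfy $|\partial^\beta\chi_N|\leq(CN)^{|\beta|}$ for $|\beta|\leq N$. Recall that $M^h_p\leq(\rho^h_N)^p$ for $p\leq N$ and that $N=o(\rho^h_N)$. If $w$ belongs to $\E^{(\omega)}$ near a compact set, Leibniz' rule therefore gives on that set
\begin{equation}\label{cutoff}
|\partial^\alpha(\chi_Nw)|\leq C_h(2\rho^h_N)^{|\alpha|},\qquad|\alpha|\leq N,\ h>0 .
\end{equation}

The next lemma lets us trade a distribution for real analytic functions of prescribed regularity while keeping track of its singular support.

\begin{lemma}\label{lem-reg}
Let $w$ be a distribution with compact support and put $w_{k,y}=w*E_{k,y}\in\A(\R^d)$ for $k\in\Z_+$ and $0<y\leq1$.
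\begin{itemize}
\item[$(i)$] For each $h>0$, we have $\sup_y\|w_{k,y}\|_{h,\R^d}<\infty$ if $k$ is large enough.
\item[$(ii)$] Let $k\in\Z_+$ and let $U$ be open. The family $(w_{k,y})_{0<y\leq1}$ is bounded in $\E^{(\omega)}(U)$ if and only if $w\in\E^{(\omega)}(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ By \eqref{M2}, $|\partial^\alpha w_{k,y}|\leq M^h_{|\alpha|}\int|\widehat w|e^{\omega/h}J^{-k}\dd\xi$. The integral is finite if $kc>1/h$.

$(ii)$ The function $J^kw_{k,y}$ is the Poisson integral of $w$ at height $y$, and it tends to $w$ in $\Dp$ as $y\to0$. Since $J^k$ is continuous on $\E^{(\omega)}(U)$, boundedness of the family implies $w\in\E^{(\omega)}(U)$.

Conversely, let $w\in\E^{(\omega)}(U)$ and $U'\Subset U$. Take a cut-off sequence for $\overline{U'}\subset U$. For $|\alpha|=N$ we have
$$
\partial^\alpha w_{k,y}=E_{k,y}*\partial^\alpha(\chi_Nw)+(\partial^\alpha E_{k,y})*(w-\chi_Nw).
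$$
By \eqref{cutoff}, the first term is at most $C_h2^NM^h_N$ in absolute value. The distributions $w-\chi_Nw$ form a bounded set and are supported in a fixed compact set that does not meet $\overline{U'}$. By Lemma \ref{lem-kernel}$(i)$, the second term is therefore bounded on $U'$ by $C^{N+1}N!$. Both bounds are uniform in $y$, and $h$ is arbitrary. The result follows from \eqref{M1}.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm-main}$(i)$]
Suppose that no $K'$ satisfies \eqref{convex} for some compact set $K\subset\Omega$. We can then choose inductively an exhaustion $\Theta_0\Subset\Theta_1\Subset\cdots$ of $\Omega$ with $K\subset\Theta_0$, and distributions $v_j\in\Dp(\Omega)$, $j\geq1$, with the following properties. The set $S_j=\sing v_j$ is a compact subset of $\Theta_j$, it meets a ball $B_j\Subset\Theta_j\setminus\overline\Theta_{j-1}$, and $\sing P^tv_j\subseteq K$. Let $w_j$ be a compactly supported distribution equal to $v_j$ on $\Theta_{j+1}$.

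We define $f_j\in\EB(\R^d)$ with support in $B_j$ by induction. Choose $h_j\leq1/j$ such that $f_1,\ldots,f_{j-1}$ are continuous for $\|\cdot\|_{h_j,\R^d}$. By Lemma \ref{lem-reg}$(i)$, there is $k_j$ such that the functions
$$
\varphi_{j,y}=w_j*E_{k_j,y},\qquad P^t\varphi_{j,y}=(P^tw_j)*E_{k_j,y},\qquad0<y\leq1,
$$
are bounded in this norm. By Lemma \ref{lem-reg}$(ii)$, the family $(\varphi_{j,y})_y$ is unbounded in $\E^{(\omega)}(B_j)$, and hence weakly unbounded. We let $f_j$ be a continuous functional on $\E^{(\omega)}(B_j)$ with
\begin{equation}\label{unbounded}
\sup_{0<y\leq1}|\langle f_j,\varphi_{j,y}\rangle|=\infty .
\end{equation}
The sum $f=\sum_jf_j$ is locally finite, so $f\in\DB(\Omega)$.

Assume that $P(D)u=f$ with $u\in\DB(\Omega)$. For $j\geq0$ choose $u_j\in\EB(\R^d)$ with support in $\Theta_{j+1}$ and equal to $u$ on $\Theta_j$. Then $r_j=P(D)u_j-f_1-\cdots-f_j$ is supported in $\Theta_{j+1}\setminus S_j$, and $u_j-u_0$ is supported in $\Theta_{j+1}\setminus K$. Fix $j\geq1$ so large that $u_0$ is continuous for $\|\cdot\|_{1/j,\R^d}$. We have
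$$
\langle f_j,\varphi_{j,y}\rangle=\langle u_0,P^t\varphi_{j,y}\rangle-\sum_{i<j}\langle f_i,\varphi_{j,y}\rangle+\langle u_j-u_0,P^t\varphi_{j,y}\rangle-\langle r_j,\varphi_{j,y}\rangle .
$$
The first two terms are bounded in $y$ by the choice of $h_j$ and $k_j$. By Lemma \ref{lem-reg}$(ii)$, $(P^t\varphi_{j,y})_y$ is bounded in $\E^{(\omega)}(\Theta_{j+1}\setminus K)$ and $(\varphi_{j,y})_y$ is bounded in $\E^{(\omega)}(\Theta_{j+1}\setminus S_j)$. Proposition \ref{prop-support} then shows that the last two terms are bounded as well. This contradicts \eqref{unbounded}.
\end{proof}

\begin{remark}
In the quasianalytic case, $P$-convexity for $(\omega)$-singular supports implies $P$-convexity for supports. Indeed, enlarge $K'$ in \eqref{convex} so that no component of $\Omega\setminus K'$ is relatively compact in $\Omega$. If $v$ has compact support in $\Omega$ and $\supp P^tv\subseteq K$, then $v$ is quasianalytic on each such component and vanishes on an open part of it. Hence $\supp v\subseteq K'$. By Malgrange's theorem \cite[Section 10.6]{Hormander}, surjectivity of $P(D)$ on $\DB(\Omega)$ thus implies surjectivity on $C^\infty(\Omega)$.
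\end{remark}

\subsection{Convex sets}
Theorem \ref{thm-geometric}$(i)$ follows from Theorem \ref{thm-main}$(i)$ and the next proposition, which allows us to take for $K'$ the convex hull of $K$. We adapt the logarithmic contours of \cite[Theorem 7.3.8]{Hormander}.

\begin{proposition}
Let $\Omega$ be open and let $v\in\Dp(\Omega)$ be such that $S=\sing v$ is compact. Then $S$ is contained in the convex hull of $K=\sing P^tv$.
\end{proposition}
\begin{proof}
After a rigid motion, it suffices to show that $K\subset\{x_1<0\}$ implies $S\subset\{x_1\leq0\}$. Take cut-off sequences $\chi_N$ for $S\subset\Omega$ and $\psi_N$ for $K\subset\Omega\cap\{x_1<0\}$. Let all their supports lie in the ball $|x|\leq R$. Fix $0<\varepsilon<R$ and $h>0$, and write $\rho=\rho^h_N$. The constants $C$ below may depend on $h$ and $\varepsilon$, but not on $N$, which we take large.

Put $v_N=\chi_Nv$. Then $P^tv_N=g_N+g_N'$ with
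$$
g_N=\psi_NP^tv,\qquad g_N'=(\chi_N-\psi_N)P^tv+[P^t,\chi_N]v .
$$
The $v_N$ and $g_N$ form bounded sets of compactly supported distributions, and $g_N$ is supported in $\{x_1\leq0\}$. The two terms of $g_N'$ are supported in fixed compact sets near which $P^tv$ and $v$, respectively, belong to $\E^{(\omega)}$. As in \eqref{cutoff}, we obtain $|\partial^\alpha g'_N|\leq C(2\rho)^{|\alpha|+m}$ for $|\alpha|\leq N-m$.

Set $\lambda=4\sqrt d\rho$ and $e_1=(1,0,\ldots,0)$. By \cite[Lemma 7.3.3]{Hormander}, $|\widehat v_N(\zeta)|$ is at most $C$ times the supremum of $|\widehat g_N+\widehat{g'_N}|$ over the unit ball with center $\zeta$. Hence there is an integer $s\geq m$ such that $|\widehat v_N(\xi)|\leq C(1+|\xi|)^s$ on $\R^d$ and
$$
|\widehat v_N(\xi+i\tau e_1)|\leq C|\xi|^s+C\lambda^me^{R\tau}(\lambda/|\xi|)^{N-m},\qquad|\xi|\geq\lambda,\ 0\leq\tau\leq|\xi| .
$$
Consider the contour
$$
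\zeta=\xi+i\tau(\xi)e_1,\qquad\tau(\xi)=\frac N{2R}\log^+\frac{|\xi|}\lambda .
$$
Since $N=o(\lambda)$, we have $|\nabla\tau|\leq1$ and $\tau(\xi)\leq|\xi|$. On this contour, for $x_1\geq\varepsilon$ and $|\xi|\geq\lambda$,
\begin{equation}\label{contour}
|e^{ix\cdot\zeta}\widehat v_N(\zeta)|\leq C|\xi|^s(\lambda/|\xi|)^{\varepsilon N/(2R)} .
\end{equation}
The Fourier transform of a test function decreases rapidly in the region between $\R^d$ and the contour. By Cauchy's theorem, the inversion formula for $v_N$ may therefore be taken along the contour in the sense of distributions.

Fix an integer $\ell\geq4R/\varepsilon$ and take $N=\ell p$ with $p$ large. The exponent in \eqref{contour} is then at least $2p$. For $|\alpha|=p$ and $x_1>\varepsilon$ we obtain
$$
|\partial^\alpha v_N(x)|\leq C(2\lambda)^{p+s+d}\leq C(8\sqrt d)^pM^{\ell h}_{p+s+d}\leq C(8\sqrt d)^pM^{2\ell h}_p .
$$
Here we used that $\rho^h_{\ell p}=\rho^{\ell h}_p$ increases with $p$. Now $v_N=v$ on a fixed neighborhood of $S$, and $h$ is arbitrary. By \eqref{M1}, $S$ does not meet $\{x_1>\varepsilon\}$. Letting $\varepsilon\to0$ finishes the proof.
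\end{proof}

\subsection{Elliptic and non-elliptic operators}

\begin{proof}[Proof of Theorem \ref{thm-geometric}$(ii)$]
Let $P$ be elliptic and let $f\in\DB(\Omega)$. There is a hyperfunction $u$ on $\Omega$ with $P(D)u=f$ \cite{Harvey}. Near any point there is also a solution in $\DB$, by Proposition \ref{prop-bounded}. The difference is real analytic by ellipticity \cite[Theorem 9.5.1]{Hormander}. Hence $u\in\DB(\Omega)$.

Now suppose that the principal part $P_m$ vanishes at a real unit vector $\theta$. Choose $\nu\in\R^d$ with $P_m(\nu)\neq0$, and $\eta\in\R^d$ with $\eta\cdot\theta=1$ and $\eta\cdot\nu=0$. As $\tau\to\infty$, the polynomial $z\mapsto\tau^{-m}P(-\tau(\theta+z\nu))$ tends to $P_m(-\theta-z\nu)$, which has degree $m$ and vanishes at $z=0$. A Puiseux expansion therefore gives $\kappa\in(0,1)$ and a holomorphic function $s(\tau)=O(|\tau|^\kappa)$, defined for large $\operatorname{Re}\tau$, such that $\zeta(\tau)=\tau\theta+s(\tau)\nu$ satisfies $P(-\zeta(\tau))=0$. Put
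$$
a_n=\frac\theta{2n},\qquad Q_n(\tau)=\sum_{p=0}^\infty\frac{\tau^p}{M^{1/n}_p},\qquad f_n=Q_n(-\eta\cdot D)\delta_{a_n}.
$$
By \eqref{M2}, $f_n\in\EB(\{a_n\})$ and $Q_n(\tau)\geq e^{n\omega(\tau)}/\tau$ for $\tau\geq1$.

Assume that $P(D)u=\sum_nf_n$ for some $u\in\DB(\R^d\setminus\{0\})$. Extend $u$ to a hyperfunction on $\R^d$, and cut it off outside the closed unit ball by means of Proposition \ref{prop-structure}$(iv)$. We obtain $u_0\in\A'(\R^d)$ with $P(D)u_0=\widetilde f+r$. Here $r\in\EB(\R^d)$ is supported outside the unit ball, while $\widetilde f$ is an analytic functional supported in $\{0,a_1,a_2,\ldots\}$ and equal to $f_n$ near $a_n$. Fix $h>0$ and $U\Subset\R^d$ such that $r$ is continuous for $\|\cdot\|_{h,U}$.

For fixed $n$ and large $\lambda$, consider the entire functions
$$
\varphi_\lambda(x)=\int_{\lambda/2}^{3\lambda/2}e^{i(x-a_n)\cdot\zeta(\tau)}e^{-(\tau-\lambda)^2/\lambda}\dd\tau .
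$$
Since $P^t\varphi_\lambda=0$, we have
\begin{equation}\label{three}
\langle f_n,\varphi_\lambda\rangle=-\langle r,\varphi_\lambda\rangle-\langle\widetilde f-f_n,\varphi_\lambda\rangle .
\end{equation}
As $\eta\cdot\zeta(\tau)=\tau$, the left-hand side equals $\int Q_n(\tau)e^{-(\tau-\lambda)^2/\lambda}\dd\tau$, which is at least $e^{n\omega(\lambda)-1}/\lambda$. By \eqref{M2},
$$
|\langle r,\varphi_\lambda\rangle|\leq C\lambda\exp\big(\omega(2\lambda)/h+C\lambda^\kappa\big).
$$

We claim that the last term in \eqref{three} tends to $0$. Let $T=\{0\}\cup\{a_j\,:\,j\neq n\}$. There is $b\in(0,1/2]$ such that $t=(x-a_n)\cdot\theta$ satisfies $|t|\geq b$ for all $x\in T$. Replace the interval of integration by the other three sides of the rectangle on it whose opposite side has $\operatorname{Im}\tau=(b\lambda/2)\operatorname{sgn}t$. On these sides
$$
|e^{it\tau-(\tau-\lambda)^2/\lambda}|\leq e^{-b^2\lambda/4}.
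$$
At a complex point $z$ near $x$, the remaining factor of the integrand is at most $\exp(C|z-x|\lambda+C\lambda^\kappa)$ in absolute value. Hence $\varphi_\lambda\to0$ uniformly on a complex neighborhood of $T$. Since $\widetilde f-f_n\in\A'(T)$, the claim follows.

Thus \eqref{three} yields $n\omega(\lambda)\leq\omega(2\lambda)/h+O(\lambda^\kappa)$ as $\lambda\to\infty$, for every $n$. The number $h$ does not depend on $n$, and $\omega(2\lambda)=O(\omega(\lambda))$. Taking $n$ large, we find that $\omega(\lambda)=O(\lambda^\kappa)$. This contradicts the quasianalyticity of $\omega$.
\end{proof}

\begin{remark}
Quasianalyticity cannot be dropped from Theorem \ref{thm-main}$(ii)$ if $d\geq2$. Suppose that $\omega$ is not quasianalytic, and let $a_n=(0,\ldots,0,1/n)$. Take compactly supported functions $\varphi_n(x)=\chi(x_1)\psi_n(x_2,\ldots,x_d)$ in $\E^{(\omega)}(\R^d)$, where $\chi=1$ near $0$, the $\psi_n$ vanish near $0$ and have uniformly bounded supports, and $\varphi_n(a_j)=\delta_{nj}$. The functions $\partial_1\varphi_n$ are supported in a fixed compact subset of $\R^d\setminus\{0\}$. Testing with $\varphi_n$ shows that $\partial_1u=\sum_nn\|\partial_1\varphi_n\|_{1/n,\R^d}\,\delta_{a_n}$ has no solution in $\DB(\R^d\setminus\{0\})$. Together with Theorems \ref{thm-supple}, \ref{thm-main}, and \ref{thm-geometric}, this shows that, for $d\geq2$, all non-zero operators $P(D)$ are surjective on $\DD(\Omega)$ for all open sets $\Omega$ if and only if $\DD$ is flabby.
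\end{remark}

\end{document}
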